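# Comparison of Sign-Changing Potentials in Curved Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Poisson's equation with a source of zero mean. Bucur and Laugesen showed that, in the plane, each $L^p$ norm of the Dirichlet solution is dominated by that of one of two radial solutions. They asked whether this extends to spheres, hyperbolic spaces and Gauss space. We prove that it does on the two-dimensional sphere, for every area and every $p$. For each finite $p$ it fails on spheres of higher dimension, in hyperbolic space (already in dimension two), and in Gauss space. In the last two cases we find the best constant.

## 1 - Introduction

Consider the Dirichlet problem
$$-\Delta u=f\quad\text{in }\Omega,\qquad u\in H^1_0(\Omega),\tag{1.1}$$
where $\Omega$ is an open subset of a Riemannian manifold $M$. The manifold carries a measure $\nu$ with smooth positive density, and Laplacians, norms and perimeters are taken with respect to $\nu$. We assume
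$$0<m\doteq\nu(\Omega)<\nu(M),\qquad f\in L^2(\Omega),\qquad \int_\Omega f\,d\nu=0.\tag{1.2}$$
The geometry of $M$ enters through an isoperimetric inequality
$$\operatorname{Per}(E)\ge I\big(\nu(E)\big)\qquad\text{whenever }0<\nu(E)\le m.\tag{1.3}$$
Here $I$ is continuous on $]0,m]$, and $I(s)\ge cs$ for some $c>0$. By Cheeger's inequality, (1.1) then has a unique solution. We set
$$k(s)\doteq\frac1{I(s)^2},\qquad \kappa(s)\doteq\frac s{I(s)^2},\qquad T_a\phi(t)\doteq\int_t^a\phi(s)k(s)\,ds\quad(0<t\le a\le m).\tag{1.4}$$

Call $f^\downarrow$ the decreasing rearrangement of $f$ on $]0,m[$, negative values included, and define
$$F(s)\doteq\int_0^sf^\downarrow=\sup_{\nu(E)=s}\int_Ef\,d\nu,\qquad \widetilde F(s)\doteq F(m-s).\tag{1.5}$$
The function $F$ is concave and nonnegative, and it vanishes at $0$ and $m$. Replacing $f$ by $-f$ exchanges $F$ and $\widetilde F$. We seek estimates of the form
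$$\|u\|_{L^p(\Omega)}\le C\max\Big\{\|T_mF\|_{L^p(0,m)},\ \|T_m\widetilde F\|_{L^p(0,m)}\Big\}.\tag{1.6}$$

By a *model space* we mean one of the following:

- the sphere $S^n$, $n\ge2$, with volume normalized to $1$;
- the hyperbolic space $\mathbb H^n$, $n\ge2$, with its volume;
- Gauss space, that is, $\mathbb R^n$ with the standard Gaussian measure, $n\ge1$. Here the word "ball" will mean half-space.

In these spaces (1.3) holds with $I(s)$ equal to the perimeter of a ball of measure $s$; see [BZ], [Bo]. On a ball $B$, call $s(x)$ the measure of the concentric ball (or nested half-space) whose boundary passes through $x$. For functions of $s(x)$ one has $\Delta U=(I^2U')'$. Hence, if $\nu(B)=m$, the functions
$$v(x)\doteq T_mF\big(s(x)\big),\qquad w(x)\doteq T_m\widetilde F\big(s(x)\big)$$
solve the Dirichlet problem on $B$, with the symmetric decreasing rearrangements of $f$ and of $-f$ as sources. Thus (1.6) reads $\|u\|_p\le C\max\{\|v\|_p,\|w\|_p\}$.

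**Definition 1.** *In a model space, $C_p(m)$ denotes the smallest constant for which (1.6) holds for all $\Omega$ and $f$ satisfying (1.2). We say that the paired comparison holds if $C_p(m)=1$.*

Choosing $u=v$ shows that $C_p(m)\ge1$. The estimate with $p=\infty$ and $C=1$ is always true (Proposition 1). For finite $p$ we introduce
$$g(a)\doteq\int_0^a\Big(\int_t^ak(s)\,ds\Big)^pdt.\tag{1.7}$$
On a geodesic ball of measure $a$, this is the $p$-th power of the $L^p$ norm of the Green function with pole at the center.

**Theorem 1.** *Assume (1.2)-(1.3), and let $1\le p<\infty$.*

*(i) If $\kappa$ is nondecreasing on $]0,m]$, then (1.6) holds with $C=1$. The inequality is strict if $\kappa$ is strictly increasing and $u$ changes sign.*

*(ii) If $\kappa$ is nonincreasing on $]0,m]$ and $g(m)<\infty$, then (1.6) holds with*
$$C=\left(\frac{2\,g(m/2)}{g(m)}\right)^{1/p}.\tag{1.8}$$

**Theorem 2.** *Let $1\le p<\infty$ and $0<m<\nu(M)$.*

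*(a) On $S^2$ one has $C_p(m)=1$.*

*(b) On $\mathbb H^n$ one has $C_p(m)>1$. The constant is given by (1.8) if $(n-2)p<n$, and equals $2^{1/p}$ otherwise.*

*(c) In Gauss space one has $C_p(m)=2^{1/p}$.*

*(d) On $S^n$ with $n\ge3$ one has $C_p(m)>1$. The constant equals $2^{1/p}$ if $(n-2)p\ge n$. It is given by (1.8) if $(n-2)p<n$ and the ball of measure $m$ has radius at most $\arctan\sqrt{n-2}$.*

For example, in the hyperbolic plane $I(s)^2=s(4\pi+s)$, and
$$C_1(m)=\frac{2\log(1+m/8\pi)}{\log(1+m/4\pi)}.$$
On $S^n$, $n\ge 3$, we do not determine the exact constant when $(n-2)p<n$ and the volume is larger than in (d).

The Laplacian of a compactly supported function has zero mean. Theorem 1 therefore applies to clamped plates. Define
$$\Lambda_{p,q}(\Omega)\doteq\inf\Big\{\|\Delta u\|_q/\|u\|_p\ ;\ u\in C_c^\infty(\Omega),\ u\not\equiv0\Big\}.$$

**Corollary 1.** *Let $M$ be a closed connected surface with curvature at least $1$ and area normalized to $1$. Let $\Omega\subset M$ be open, and let $B\subset S^2$ be a cap of the same measure $m\in\,]0,1[$. Then $\Lambda_{p,q}(\Omega)\ge\Lambda_{p,q}(B)$ for all $1\le p\le\infty$ and $1<q<\infty$.*

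In hyperbolic space, the paired comparison fails even for clamped functions.

**Proposition A.** *Let $M=\mathbb H^n$, $p>1$, $(n-2)p<n$ and $C<2^{1/p}$. For every large $m$, (1.6) is violated by some $u\in H^2_0(\Omega)$ with $\nu(\Omega)=m$.*

For nonnegative solutions, comparison with a radial problem goes back to Talenti [T1]. Symmetrizing the two nodal sets separately is the basis of the work on the clamped plate in [T2], [N], [AB], and in [K1], [K2] for curved spaces. The case $p=q=2$ of Corollary 1 is due to Kristály [K2]. For planar clamped functions, (1.6) with $p=1$ and $C=1$ is a result of Leylekian; see [ABLL, Theorem 5.2].

The estimate (1.6) was introduced by Bucur and Laugesen [BL], for subsets of $\mathbb R^n$. They proved it with $C=1$ when $n=1,2$. For $n\ge3$ they showed that $C=1$ fails for all finite $p$, and that $2^{1/p}$ is the best constant if $p\ge n/(n-2)$. Theorem 2 answers the question on curved spaces raised in their introduction. Proposition A shows that the clamped $L^2$ comparison which they conjecture in $\mathbb R^3$ has no counterpart in $\mathbb H^3$; the conjecture in $\mathbb R^3$ is not addressed here.

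We take from [BL] the reduction to the function $J$ below, the idea of studying $J'$ through moments of rescaled profiles, and the use of concentrated sources as counterexamples. The new ingredients are Lemmas 1 and 2. They hold for a general isoperimetric function and need no scaling invariance.

## 2 - Reduction to one variable

Fix $1\le p<\infty$. We always assume $f\not\equiv0$, so that $F>0$ on $]0,m[$. Define
$$N(\phi,a)\doteq\int_0^a(T_a\phi)^p\,dt,\qquad J(a)\doteq N(F,a)+N(\widetilde F,m-a),\tag{2.1}$$
with $N(\phi,0)=0$. Then $g(a)=N(1,a)$, and the maximum in (1.6) is $\max\{J(0),J(m)\}^{1/p}$.

**Proposition 1.** *Let $u$ solve (1.1), and set $a\doteq\nu(\{u>0\})$. Then*
$$\|u\|_p^p\le J(a).\tag{2.2}$$
*Moreover, (1.6) holds with $C=2^{1/p}$ for finite $p$, and with $C=1$ for $p=\infty$.*

**Proof.** We recall the argument of [T1]. Call $\mu(\tau)\doteq\nu(\{u>\tau\})$. Test (1.1) with $(u-\tau)_+$, and use the coarea formula and (1.3). For a.e. $\tau\in\,]0,\operatorname{ess\,sup}u[$ this gives
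$$-\frac d{d\tau}\int_{\{u>\tau\}}|\nabla u|^2d\nu=\int_{\{u>\tau\}}f\,d\nu\le F(\mu(\tau)),\qquad -\frac d{d\tau}\int_{\{u>\tau\}}|\nabla u|\,d\nu\ge I(\mu(\tau)).$$
The Cauchy-Schwarz inequality yields $1\le-\mu'F(\mu)k(\mu)$. Integrating, we find $\tau\le T_aF(\mu(\tau))$. Hence the decreasing rearrangement of $u_+$ lies below $T_aF$.

The set $\{u<0\}$ has measure at most $m-a$. By the same argument, the rearrangement of $u_-$ lies below $T_{m-a}\widetilde F$. This proves (2.2). The remaining statements follow from $T_aF\le T_mF$ and $T_{m-a}\widetilde F\le T_m\widetilde F$. ∎

**Proposition 2.** *In a model space, if $g(m)<\infty$ then*
$$C_p(m)^p\ge\frac{g(a)+g(m-a)}{g(m)}\qquad\text{for all }0<a<m.\tag{2.3}$$
*If $g(m)=\infty$, then $C_p(m)=2^{1/p}$.*

**Proof.** Let $\Omega$ be the union of disjoint balls $B_1,B_2$ of measures $a$ and $m-a$, with volume coordinates $s_1,s_2$. Consider the concave function
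$$F_\varepsilon(s)\doteq\min\{1,\ s/\varepsilon,\ (m-s)/\varepsilon\}.$$
Define $f=F_\varepsilon'(s_1)$ on $B_1$ and $f=-F_\varepsilon'(s_2)$ on $B_2$. Then $f^\downarrow=F_\varepsilon'$, so that $F=\widetilde F=F_\varepsilon$.

The solution equals $T_aF_\varepsilon(s_1)$ on $B_1$ and $-T_{m-a}F_\varepsilon(s_2)$ on $B_2$. All its $L^p$ norms are finite, because $I(s)\ge cs$ gives $T_mF_\varepsilon(t)\le c_\varepsilon\log(m/t)$. Therefore
$$C_p(m)^p\ge\frac{N(F_\varepsilon,a)+N(F_\varepsilon,m-a)}{N(F_\varepsilon,m)}.\tag{2.4}$$

If $g(m)<\infty$, (2.3) follows by monotone convergence as $\varepsilon\to0$. If $g(m)=\infty$, take $a=m/2$. Then $N(F_\varepsilon,m)\to\infty$. The function $T_mF_\varepsilon$ differs from $T_{m/2}F_\varepsilon$, extended by zero, by at most $\int_{m/2}^mk$. Hence the quotient in (2.4) tends to $2$. The opposite bound is in Proposition 1. ∎

We record two elementary facts. Let $\phi>0$ and $q>0$. Differentiating $(T_\alpha\phi(t))^q$ with respect to $\alpha$ and using Tonelli's theorem, we obtain
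$$\int_0^a(T_a\phi)^q\,dt=q\int_0^a\phi(\alpha)k(\alpha)\int_0^\alpha(T_\alpha\phi)^{q-1}dt\,d\alpha.\tag{2.5}$$
In particular,
$$N(\phi,a)=p\int_0^a\phi(\alpha)\kappa(\alpha)H(\phi,\alpha)\,d\alpha,\qquad H(\phi,a)\doteq\frac1a\int_0^a(T_a\phi)^{p-1}dt.\tag{2.6}$$

The second fact is Chebyshev's inequality. For a positive weight $\rho$ on $]0,1[$, write $\langle\eta\rangle_\rho\doteq\int\eta\rho\big/\int\rho$. If $\eta$ and $\rho_1/\rho_2$ are monotone in opposite directions, then
$$\langle\eta\rangle_{\rho_1}\le\langle\eta\rangle_{\rho_2}.\tag{2.7}$$
The inequality is reversed if they are monotone in the same direction.

## 3 - A monotone ratio

In this section $\kappa$ is nondecreasing, hence bounded. All the quantities in (2.6) are then finite for $\phi=F,\widetilde F$.

**Lemma 1.** *If $\kappa$ is nondecreasing, then the ratio*
$$R(a)\doteq\frac{H(F,a)}{H(\widetilde F,m-a)}$$
*is nondecreasing on $]0,m[$.*

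**Proof.** For $p=1$ one has $R\equiv1$. Assume $r\doteq p-1>0$.

**1.** Given a positive, bounded, continuous function $\phi$ on $]0,1]$, define
$$P_\phi(t)\doteq\int_t^1\phi(s)\,\frac{ds}s,\qquad A[\phi]\doteq\frac{\int_0^1P_\phi^r\,dt}{r\int_0^1P_\phi^{r-1}dt}.$$
Both integrals are finite, since $c_1(1-t)\le P_\phi(t)\le c_2\log(1/t)$. Integrating the derivative of $tP_\phi^r$, we find
$$\int_0^1P_\phi^r\,dt=r\int_0^1\phi\,P_\phi^{r-1}dt.\tag{3.1}$$
The quotient $P_\phi(t)/P_\psi(t)$ is a weighted average of $\phi/\psi$ over $]t,1[$. Hence, if $\phi/\psi$ is monotone, $P_\phi/P_\psi$ is monotone in the same direction.

**2.** We claim that
$$\phi/\psi\ \text{ nondecreasing and }\ \phi\le\psi\qquad\Longrightarrow\qquad A[\phi]\le A[\psi].\tag{3.2}$$
Under these assumptions $P_\phi\le P_\psi$. If $r\le1$, replacing $\phi$ by $\psi$ increases the numerator of $A$ and decreases its denominator, so the claim holds.

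If $r>1$, the function $P_\psi$ decreases, while $(P_\phi/P_\psi)^{r-1}$ is nondecreasing. By (2.7),
$$rA[\phi]=\langle P_\phi\rangle_{P_\phi^{r-1}}\le\langle P_\psi\rangle_{P_\phi^{r-1}}\le\langle P_\psi\rangle_{P_\psi^{r-1}}=rA[\psi].$$

**3.** For $\delta\ge-1$, consider the affine function $\psi_\delta(s)\doteq1+\delta(1-s)$. Write $P_\delta\doteq P_{\psi_\delta}$, so that $P_0(t)=\log(1/t)$. The function $\eta(t)\doteq(1-t)/P_0(t)$ is increasing. We claim that
$$\frac1{A[\psi_\delta]}-1\ge-\gamma\delta,\qquad\text{where }\gamma\doteq r\langle\eta\rangle_{P_0^r}.\tag{3.3}$$
Indeed, (3.1) yields
$$\frac1{A[\psi_\delta]}-1=\frac{r\int(1-\psi_\delta)P_\delta^{r-1}}{\int P_\delta^r}=-\delta r\Big\langle\frac{1-t}{P_\delta}\Big\rangle_{P_\delta^r}.$$
If $\delta\ge0$, then $P_\delta\ge P_0$ and $P_\delta/P_0$ is nonincreasing. By (2.7),
$$\Big\langle\frac{1-t}{P_\delta}\Big\rangle_{P_\delta^r}\le\langle\eta\rangle_{P_\delta^r}\le\langle\eta\rangle_{P_0^r}.$$
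If $\delta\le0$, both inequalities are reversed. In either case we obtain (3.3).

**4.** Fix $a\in\,]0,m[$, set $b\doteq m-a$, and define
$$\phi(s)\doteq\frac{F(as)\kappa(as)}{F(a)\kappa(a)},\qquad\tilde\phi(s)\doteq\frac{\widetilde F(bs)\kappa(bs)}{\widetilde F(b)\kappa(b)}.$$
Then $T_aF(at)=F(a)\kappa(a)P_\phi(t)$.

Apply (2.5) with $q=r$. The bounds in step 1 are locally uniform in $a$, so the outer integrand in (2.5) is continuous. Therefore $H(F,\cdot)$ is continuously differentiable on $]0,m[$, and
$$\frac d{da}\log H(F,a)=\frac1a\Big(\frac1{A[\phi]}-1\Big).$$
Together with the same formula for $\widetilde F$, this gives
$$\frac{R'(a)}{R(a)}=\frac1a\Big(\frac1{A[\phi]}-1\Big)+\frac1b\Big(\frac1{A[\tilde\phi]}-1\Big).\tag{3.4}$$

**5.** Let $L(s)=F(a)\big(1-\sigma(s-a)\big)$ be a supporting line of the concave function $F$ at $a$. Since $L\ge F\ge0$, we have $\sigma a\ge-1$ and $-\sigma b\ge-1$.

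For each $c\in[0,1]$, the set $\{F\ge cL\}$ is an interval containing $a$. Hence $F/L$ is nondecreasing on $]0,a]$, nonincreasing on $[a,m[$, and equal to $1$ at $a$. Since $\kappa$ is nondecreasing, both quotients
$$\phi/\psi_{\sigma a},\qquad\tilde\phi/\psi_{-\sigma b}$$
are nondecreasing and at most $1$. Using (3.2) and then (3.3) in (3.4), we conclude
$$\frac{R'(a)}{R(a)}\ge\frac{-\gamma\sigma a}a+\frac{\gamma\sigma b}b=0.$$
∎

## 4 - Comparison with Green functions

In this section $\kappa$ is nonincreasing and $g(m)<\infty$. Since $F$ is bounded, the quantities in (2.1) are again finite. By (2.6),
$$g'(a)=p\,\kappa(a)\int_0^1\Big(\int_t^1\kappa(as)\,\frac{ds}s\Big)^{p-1}dt.\tag{4.1}$$
Thus $g$ is concave, with $g(0)=0$, and
$$g(m)\le g(a)+g(m-a)\le2g(m/2).\tag{4.2}$$
If $\kappa$ is strictly decreasing, then $g$ is strictly concave and $g(m)<2g(m/2)$.

We say that a function has *type* $(-,+)$ on an interval if it is $\le0$ to the left of some point and $\ge0$ to the right of it. The point may be an endpoint. Type $(+,-)$ is defined in the same way.

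**Lemma 2.** *Let $\kappa$ be nonincreasing, with $g(m)<\infty$. For $0<a<m$ one has*
$$J(a)\le\frac{g(a)+g(m-a)}{g(m)}\,\max\{J(0),J(m)\}.\tag{4.3}$$

**Proof.**

**1.** Set $b\doteq m-a$, and define $\lambda,\ell>0$ by
$$N(F,a)=\lambda^pg(a),\qquad N(\widetilde F,b)=\ell^pg(b).$$
Exchanging the roles of $(F,a)$ and $(\widetilde F,b)$ if necessary, we can assume $\ell\le\lambda$.

By concavity, $F\le F(a)$ on at least one of the intervals $[0,a]$, $[a,m]$. Hence $\ell\le F(a)$, and $\{F\ge\ell\}$ is an interval containing $a$. It follows that $F-\ell$ has type $(-,+)$ on $]0,a[$ and type $(+,-)$ on $]a,m[$.

**2.** Let $\phi,\psi$ be positive and bounded on $]0,d[$, with $d\le m$. Convexity of $y\mapsto y^p$ and Fubini's theorem give
$$N(\phi,d)-N(\psi,d)\ge p\int_0^d(\phi-\psi)\,\omega\,ds,\qquad\omega(s)\doteq\frac{\kappa(s)}s\int_0^s(T_d\psi)^{p-1}dt.\tag{4.4}$$
The weight $\omega$ is positive and nonincreasing on $]0,d]$, because $\kappa$ and $T_d\psi$ are nonincreasing.

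Choose $d=b$, $\phi=\ell$ and $\psi=\widetilde F$. The left side of (4.4) vanishes, so $\int_0^b(\widetilde F-\ell)\,\omega\ge0$. The function $\widetilde F-\ell$ has type $(-,+)$ on $]0,b[$, with a sign change at some point $s_0$. If $s_0>0$, then $(\widetilde F-\ell)\,\omega\le(\widetilde F-\ell)\,\omega(s_0)$. If $s_0=0$, then $\widetilde F\ge\ell$. In both cases
$$\int_a^m(F-\ell)\,ds=\int_0^b(\widetilde F-\ell)\,ds\ge0.\tag{4.5}$$

**3.** Define $F^\flat\doteq F$ on $]0,a[$ and $F^\flat\doteq\ell$ on $[a,m[$. Apply (4.4) with $d=m$, $\phi=F$ and $\psi=F^\flat$. Call $s_1\in[a,m]$ the point where $F-\ell$ changes sign. By (4.5),
$$N(F,m)-N(F^\flat,m)\ge p\int_a^m(F-\ell)\,\omega\,ds\ge p\,\omega(s_1)\int_a^m(F-\ell)\,ds\ge0.\tag{4.6}$$

**4.** We claim that
$$N(F^\flat,m)-\ell^pg(m)\ \ge\ N(F,a)-\ell^pg(a)\ \ge\ 0.\tag{4.7}$$
The second inequality holds because $\lambda\ge\ell$. For the first, set
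$$V\doteq T_aF,\qquad Z\doteq T_a\ell,\qquad c\doteq\ell\int_a^mk\,ds,\qquad\Psi(y)\doteq(y^{1/p}+c)^p.$$
The functions $T_mF^\flat$ and $T_m\ell$ coincide on $]a,m[$. On $]0,a[$ they equal $V+c$ and $Z+c$. We therefore need to show
$$\int_0^a\big[\Psi(V^p)-\Psi(Z^p)\big]dt\ge\int_0^a(V^p-Z^p)\,dt.\tag{4.8}$$

The derivative $\Psi'(y)=(1+cy^{-1/p})^{p-1}$ is nonincreasing and at least $1$. By step 1, $V-Z$ first increases and then decreases to the value $0$ at $t=a$. Hence it has type $(-,+)$, with a sign change at some point $t_0$.

If $t_0=0$, (4.8) follows from $\Psi'\ge1$. If $t_0=a$, then $V\le Z$, and $\lambda\ge\ell$ forces $V=Z$. Otherwise, set $\theta\doteq\Psi'(V(t_0)^p)\ge1$. Since $\Psi$ is concave and $V$ is decreasing,
$$\Psi(V^p)-\Psi(Z^p)\ge\Psi'(V^p)\,(V^p-Z^p)\ge\theta\,(V^p-Z^p)$$
on both sides of $t_0$. The integral of $V^p-Z^p$ is nonnegative, so (4.8) follows.

**5.** From (4.6)-(4.7) we obtain
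$$\ell^pg(m)\le J(m),\qquad N(F,a)\le J(m)+\ell^p\big[g(a)-g(m)\big].$$
Adding $N(\widetilde F,b)=\ell^pg(b)$ to the second inequality, and using the first one together with (4.2), we conclude
$$J(a)\le J(m)+\ell^p\big[g(a)+g(b)-g(m)\big]\le\frac{g(a)+g(b)}{g(m)}\,J(m).$$
∎

## 5 - Proofs of the main results

**Proof of Theorem 1.** Assume that $\kappa$ is nondecreasing. By (2.6), $J$ is continuous on $[0,m]$, and for $0<a<m$
$$J'(a)=p\,F(a)\,\kappa(m-a)\,H(\widetilde F,m-a)\left[\frac{\kappa(a)}{\kappa(m-a)}\,R(a)-1\right].$$
By Lemma 1 the bracket is nondecreasing. Hence $J'$ has type $(-,+)$, and $J$ attains its maximum at an endpoint. If $\kappa$ is strictly increasing, so is the bracket, and then $J(a)<\max\{J(0),J(m)\}$ for $0<a<m$. Together with (2.2), this proves (i).

Part (ii) follows from (2.2), (4.2) and (4.3). ∎

**Proof of Theorem 2.**

**1.** On $S^2$ one has $I(s)^2=s(1-s)$. Thus $\kappa(s)=1/(1-s)$ is increasing, and (a) follows from Theorem 1(i).

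**2.** On $S^n$ and $\mathbb H^n$ one has $k(s)\sim c_ns^{2/n-2}$ as $s\to0$. Hence $g(m)<\infty$ exactly when $(n-2)p<n$. When $(n-2)p\ge n$, Proposition 2 gives $C_p(m)=2^{1/p}$. In steps 3 and 4 we assume $(n-2)p<n$.

**3.** Call $\rho$ the radius of the ball of measure $s$. On $\mathbb H^n$ one has $I'(s)=(n-1)\coth\rho$. Therefore $(I^2)'$ is a positive multiple of $\sinh^{n-2}\rho\,\cosh\rho$, which is strictly increasing. Hence $I^2$ is strictly convex and vanishes at $0$, so $\kappa$ is strictly decreasing.

Theorem 1(ii), and (2.3) with $a=m/2$, show that $C_p(m)$ equals (1.8). This number is larger than $1$, by the strict concavity of $g$. This proves (b).

**4.** On $S^n$ with $n\ge3$, the derivative $(I^2)'$ is a positive multiple of $\sin^{n-2}\rho\,\cos\rho$. This is increasing for $\rho\le\arctan\sqrt{n-2}$. In this range (1.8) follows as in step 3.

Now let $m\in\,]0,1[$ be arbitrary. The asymptotics of $k$ give, for small $a$,
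$$g(a)\ge c\,a^\beta,\qquad\beta\doteq1-\frac{(n-2)p}n\in\,]0,1[\,.$$
On the other hand, (2.6) shows that $g'$ is bounded on $[m/2,m]$, so $g(m)-g(m-a)=O(a)$. For small $a$ the right side of (2.3) is thus larger than $1$. This proves (d).

**5.** In Gauss space $I(s)\sim s\sqrt{2\log(1/s)}$ as $s\to0$. Hence
$$\int_0^mT_m1\,dt=\int_0^m\kappa(s)\,ds=\infty,$$
and $g(m)=\infty$ for every $p\ge1$. Proposition 2 yields (c). ∎

**Proof of Corollary 1.** By the Lévy-Gromov inequality [G], (1.3) holds on $M$ with $I(s)^2=s(1-s)$. Given $u\in C_c^\infty(\Omega)$, the source $f=-\Delta u$ is bounded and has zero mean. Let $v,w$ be the corresponding radial solutions on $B\subset S^2$.

Their sources are bounded, so $v,w\in W^{2,q}(B)$. Their normal derivatives vanish on $\partial B$, because $F(0)=F(m)=0$. Thus $v,w\in W_0^{2,q}(B)$, and this space embeds in $L^\infty(B)$. Moreover, $\|\Delta v\|_q=\|\Delta w\|_q=\|f\|_q$. By Theorem 1(i), or by Proposition 1 if $p=\infty$,
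$$\Lambda_{p,q}(B)\,\|u\|_p\le\Lambda_{p,q}(B)\max\{\|v\|_p,\|w\|_p\}\le\|\Delta u\|_q.$$
∎

**Proof of Proposition A.**

**1.** Let $\Omega$ be the union of two disjoint balls, each of measure $a\doteq m/2$. For $0<\varepsilon<a$ define
$$\phi_\varepsilon(s)\doteq\min\{s/\varepsilon,1\}-s/a.$$
Let $u=T_a\phi_\varepsilon(s(x))$ on the first ball, and $u=-T_a\phi_\varepsilon(s(x))$ on the second. The source $f=\pm\phi_\varepsilon'$ is bounded. Since $\phi_\varepsilon(a)=0$, it has zero mean, and $u\in H_0^2(\Omega)$.

We have $f\le1/\varepsilon$ on a set of measure $\varepsilon$, and $f\le1/a$ elsewhere. The same is true of $-f$. Hence $F(s),\widetilde F(s)\le1+s/a$.

**2.** On $\mathbb H^n$ one has $I(s)\ge(n-1)s$, and hence $k(s)\le s^{-2}$. Since $p>1$, this has two consequences. First, $g(m)$ increases to a finite positive limit as $m\to\infty$. Second,
$$e_m\doteq\frac1a\left\|\int_t^ms\,k(s)\,ds\right\|_{L^p(0,m)}\le\frac1a\big\|\log(m/t)\big\|_{L^p(0,m)}=O\big(m^{1/p-1}\big)\to0.$$
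By step 1 and monotone convergence,
$$\max\{\|v\|_p,\|w\|_p\}\le g(m)^{1/p}+e_m,\qquad\liminf_{\varepsilon\to0}\|u\|_p\ge2^{1/p}\big(g(m/2)^{1/p}-e_m\big).$$
The ratio of the second bound to the first tends to $2^{1/p}$ as $m\to\infty$. For $m$ large and $\varepsilon$ small, (1.6) therefore fails with the given constant $C$. ∎
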